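\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=28mm,right=28mm,top=28mm,bottom=28mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title[Local times and the Gaussian free field]{Strong approximation of the local time of a simple random walk in $\Z^2$ by the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We couple the square root of the local time of a two-dimensional simple random walk with the discrete Gaussian free field, simultaneously at all sites and scales where the local time is not too small. The coupling is valid before the cover time, and its error is optimal up to a power of $\log\log$. It follows that every monotone growth exponent of the $\alpha$-favorite points can be read off from the free field absorbed at zero. As an application, we determine the size of the largest cluster of $\alpha$-favorite points.
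\end{abstract}

\maketitle

\section{Introduction, known results, and remaining problems}

This paper compares the whole local time field of a two-dimensional simple random walk with the discrete Gaussian free field (DGFF), by constructing both on one probability space.

Let $(S_i)$ be a simple random walk in $\Z^2$, let $K(n,x)=\sum_{i=1}^n1_{\{S_i=x\}}$, and let $\tau_n$ be the exit time from the disc $D(0,n)$. For $0<\alpha<1$, the set of $\alpha$-favorite points is
\[
\Psi_n(\alpha):=\Big\{x\in D(0,n):K(\tau_n,x)\ge \frac{4\alpha}{\pi}(\log n)^2\Big\}.
\]
Settling a conjecture of Erd\H{o}s and Taylor \cite{ET}, Dembo, Peres, Rosen and Zeitouni \cite{DPRZ1} proved that
\[
\max_xK(\tau_n,x)\sim\frac4\pi(\log n)^2,\qquad |\Psi_n(\alpha)|=n^{2(1-\alpha)+o(1)}\qquad\text{a.s.}
\]
The number of pairs at distance at most $n^\beta$ was then computed for late points in \cite{DPRZ2}, for high points of the DGFF by Daviaud \cite{Da}, and for $\Psi_n(\alpha)$ by Okada \cite{Ok}. The three exponents agree, but each was found by its own second moment argument.

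Much finer results are now known for particular statistics. Abe and Biskup \cite{AB} and Jego \cite{Je} obtained scaling limits of the empirical measures of exceptional points, and Rosen \cite{Ro} proved tightness of the maximal Brownian occupation of small discs. Limit laws for two-dimensional cover times appear in the recent preprints \cite{LS,Zhou,DRZ}. These results do not compare the fields site by site. Thus they do not apply to quantities that involve many sites at once, such as clusters and crossings.

The general link between the two fields is the Ray--Knight identity of Eisenbaum et al.\ \cite{EKMRS},
\begin{equation}\label{RK}
\mathcal L_u+\tfrac12\eta^2\overset{d}{=}\tfrac12\big(\eta+\sqrt{2u}\big)^2 .
\end{equation}
Here $\mathcal L_u$ is the local time of a continuous-time walk on a finite network, started at a vertex $o$ and stopped when its local time at $o$ reaches $u$, and $\eta$ is an independent DGFF with $\eta(o)=0$. Lupu \cite{Lu} and Zhai \cite[Theorem 3.1]{Zh} showed that there is a coupling in which
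\begin{equation}\label{LZ}
\sqrt{2\mathcal L_u(x)}\le\max\{\eta(x)+\sqrt{2u},0\}\qquad\text{for all }x .
\end{equation}
The identity \eqref{RK} gives no matching lower bound, because in two dimensions $\max\eta^2$ has order $(\log n)^2$, as does the largest local time. Ding and Li \cite{DL} point to the lack of a coupling in which events for the DGFF certify events for the range of the walk.

We prove a matching lower bound and a two-sided approximation, with an error of order $(\log n)^{1/2}(\log\log n)^4$. Exponents are decided on the scale $\log n$, so this error does not affect them.

Some questions remain. The factor $(\log\log n)^4$ is probably unnecessary. We do not know whether the two inequalities of Theorem \ref{T2} can hold in the same coupling. The approximation is also silent where the local time is very small, so it does not decide the chemical distance problem for a single walk discussed in \cite{DL}.

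\section{Framework and principal results}

Let $Q(x,r):=\{y:|y-x|_\infty\le r\}$. For a function $f$ on the lattice, $f_r(x)$ denotes its average over $Q(x,r)$, so that $f_0=f$. Let $\D(R):=\{0\}\cup\{2^j:j\ge0,\ 2^j\le R\}$. For large $N$, put
\[
\ell:=\log N,\qquad \mu:=\log\log N,\qquad \delta:=\ell^{1/2}\mu^4 .
\]
An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-p})$ for every $p$, uniformly in the other parameters.

Let $S$ be a simple random walk on the torus $\Z_N^2$ with a uniform starting point. Fix an integer $1\le t\le N^2\ell^3$. This range includes times at which the walk has not yet wrapped around the torus, as well as all multiples of the cover time. Set
\[
a:=\frac{\sqrt{2t}}N,\qquad X_r(x):=\sqrt{2\,K(t,\cdot)_r(x)},\qquad X:=X_0,\qquad \D:=\D(N/10).
\]
Let $\varphi$ be the zero-average DGFF on $\Z_N^2$. Its covariance is $(I-P)^{-1}$ on functions of mean zero, where $P$ is the transition matrix of $S$.

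\begin{thm}\label{T1}
There is a coupling of $S$ and $\varphi$ such that, w.o.p., the following hold for all $x\in\Z_N^2$ and all $r\le r'$ in $\D$.

$(1)$ If $a+\varphi_s(x)\ge\delta$ for all $s\in\D$ with $s\ge r$, then
\[
|X_r(x)-a-\varphi_r(x)|\le\delta .
\]

$(2)$ If $X_s(x)\ge\delta$ for all $s\in\D\cap[r,r']$, then
\[
\big|(X_r(x)-X_{r'}(x))-(\varphi_r(x)-\varphi_{r'}(x))\big|\le\delta .
\]
\end{thm}

We define the \emph{free field started at $b$ and absorbed at zero} by
\[
Y_b(x):=(b+\varphi(x))\,1\{b+\varphi_r(x)>0\text{ for all }r\in\D\}.
\]

\begin{thm}\label{T2}
$(1)$ In the coupling of Theorem \ref{T1}, w.o.p.\ $Y_{a-\delta}\le X$ on $\Z_N^2$.

$(2)$ There is a coupling in which $X\le Y_{a+\delta}$ on $\Z_N^2$ with probability at least $1-Ce^{-c\mu^8}$.

$(3)$ There are $c_1>0$ and times $t=t_N$ such that, for large $N$ and in every coupling,
$P(Y_{a-c_1\sqrt\ell}\le X\text{ on }\Z_N^2)\le1-c_1$.
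\end{thm}

By $(3)$, $\delta$ cannot be replaced by $o(\sqrt{\log N})$ in Theorem \ref{T1}.

We now return to $\Z^2$. Let $\psi^n$ be the DGFF on $Q(0,4n)$, whose covariance is the Green function of the walk killed outside this box. Let $\mm_n:=2\sqrt{2/\pi}\log n$, which is the leading order of its maximum \cite{BDG}. Put
\begin{align*}
\mathcal A_n&:=\{x\in Q(0,n):\psi^n_r(x)\ge-(\log n)^{2/3}\text{ for all }r\in\D(n/2)\},\\
\mathcal H_n(\alpha)&:=\{x\in\mathcal A_n:\psi^n(x)\ge\sqrt\alpha\,\mm_n\}.
\end{align*}
Thus $\mathcal H_n(\alpha)$ consists of the $\alpha$-high points that have not been absorbed. For comparison, $x\in D(0,n)$ is $\alpha$-favorite exactly when $\sqrt{2K(\tau_n,x)}\ge\sqrt\alpha\,\mm_n$.

\begin{thm}\label{T3}
Let $0<\varepsilon<\alpha<1$, and let $n'$ be the largest power of two not exceeding $n^{1-\varepsilon}$. Each of the inclusions
\[
z+\mathcal H_{n'}(\alpha)\subset\Psi_n(\alpha)\ \text{ for some }z\in\Z^2,\qquad\qquad \Psi_n(\alpha)\subset\mathcal H_n(\alpha-\varepsilon)
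\]
holds, in a suitable coupling, with probability tending to one.
\end{thm}

Letting $\varepsilon\to0$ gives a transfer principle.

\begin{cor}\label{C}
Let $F\ge1$ be any function of finite subsets of $\Z^2$ that is increasing and translation invariant. Suppose that $\log F(\mathcal H_n(\alpha'))/\log n\to\rho(\alpha')$ in probability for all $\alpha'$ near $\alpha$, and that $\rho$ is continuous at $\alpha$. Then $\log F(\Psi_n(\alpha))/\log n\to\rho(\alpha)$ in probability.
\end{cor}

No formula for $\rho$ is needed. The next theorem treats an example in which it can be found.

\begin{thm}\label{T4}
Let $0<\alpha<1$. In probability, the largest diameter of a connected component of $\Psi_n(\alpha)$ is $n^{1-\sqrt\alpha+o(1)}$, and the largest cardinality is $n^{2(1-\sqrt\alpha)+o(1)}$.
\end{thm}

\begin{rem}
The $\alpha$-late points of \cite{DPRZ2} form the set $\{X=0\}$ at the time for which $a=\sqrt\alpha\,\mm_N$. By Theorem \ref{T2} and the symmetry $\varphi\mapsto-\varphi$, this set is squeezed between
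\[
\Big\{x:\max_{r\in\D}\varphi_r(x)\ge\sqrt\alpha\,\mm_N\pm\delta\Big\}.
\]
All three kinds of points are therefore described by the profile $r\mapsto\varphi_r(x)$, read from large scales to small. At a high point the profile ends above the given level. At a late point it reaches that level at some scale. At a favorite point it ends above the level without having been absorbed.
\end{rem}

The size of $\delta$ has a simple heuristic explanation. As a function of $\log(N/r)$, the profile $X_r(x)$ resembles a Bessel process of dimension zero, and $\varphi_r(x)$ resembles its driving Brownian motion. Above height $\delta$, the drift accumulated over $\ell$ scales is of order at most $\ell/\delta$. This is comparable to $\delta$ when $\delta\approx\sqrt\ell$.

The proof of Theorem \ref{T1} uses neither \eqref{RK} nor the second moment method. We reveal a Brownian path continuously from coarse to fine scales. The conditional expectation of its occupation density is then a function-valued martingale, and we show that its bracket is close to its current value times a deterministic kernel. As in the martingale embedding method of Eldan, Mikulincer and Zhai \cite{EMZ}, we drive a Gaussian field by the same noise, after a suitable rotation. The difficulty is that the bracket degenerates near the holes of the range, which exist at all times before the cover time. We take the rotation from a polar decomposition. Then the error at $x$ depends only on the bracket tested against one function centered at $x$ (see \eqref{polar}), and holes elsewhere do no harm.

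Section \ref{S3} collects preliminary estimates, and Section \ref{S4} constructs the coupling. Sections \ref{S5} and \ref{S6} prove Theorems \ref{T1} and \ref{T2}. Section \ref{S7} proves Theorems \ref{T3} and \ref{T4}.

\section{Preliminary results}\label{S3}

Throughout, $c,C$ are positive absolute constants, $N$ is large, and
\[
\delta_0:=\ell^{1/2}\mu^3=o(\delta).
\]
Polynomially many events that hold w.o.p.\ also hold simultaneously w.o.p. A centered Gaussian variable of variance at most $C\mu$ is w.o.p.\ at most $\delta_0$ in absolute value. In statements about $\psi^n$ alone, we take $N=n$. Diameters are measured in $|\cdot|_\infty$. For Green function and hitting estimates we refer to \cite{LL}.

\subsection{Estimates for the free field}
In this subsection, either $\eta=\varphi$, $z\in\Z_N^2$ and $1\le r\le N/10$, or $\eta=\psi^n$, $z\in Q(0,n)$ and $1\le r\le n/2$. On $Q(z,4r)$ write $\eta=\psi+H$, where $H$ is the harmonic extension of the values outside this box. By the Gibbs--Markov property, $\psi$ is a translate of a copy of $\psi^r$, and it is independent of the increments of $H$.

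\begin{lem}\label{GM}
W.o.p., $|\eta(y)-\eta_r(z)-\psi(y)|\le\delta_0$ for all $y\in Q(z,2r)$.
\end{lem}
\begin{proof}
For distinct $y,y'\in Q(z,2r)$, both $\eta(y)-\eta(y')$ and $\psi(y)-\psi(y')$ have variance $\frac4\pi\log|y-y'|+O(1)$. Hence $H(y)-H(y')$ has bounded variance. The Green function estimates also give
\begin{equation}\label{var}
\operatorname{Var}\psi_s(y)\le\tfrac2\pi\log(r/s)+C\qquad(1\le s\le2r,\ y\in Q(z,r)).
\end{equation}
The quantity in the lemma equals $H(y)-H_r(z)-\psi_r(z)$, so its variance is bounded.
\end{proof}

A set is $*$-connected if it is connected by steps of $|\cdot|_\infty$-length one. The next proof adapts the exploration argument of \cite[Section 2.1]{DL}.

\begin{lem}\label{cross}
W.o.p., every $*$-connected set $A\subset Q(z,r)$ of diameter at least $r/4$ satisfies
\[
\min_A\eta\le\eta_r(z)+3\delta_0,\qquad \max_A\eta\ge\eta_r(z)-3\delta_0 .
\]
\end{lem}
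\begin{proof}
By symmetry, Lemma \ref{GM} and a union bound, it suffices to show the following for a fixed $y$: w.o.p.\ the $*$-cluster of $y$ in $\{\psi>2\delta_0\}\cap Q(z,r)$ has diameter less than $r/4$.

Explore this cluster. The revealed set $\bar A$ consists of $y$, the cluster, and the $*$-neighbors of the cluster in $Q(z,r)$. Given the exploration, the mean of $\psi$ is the harmonic extension of its values on $\bar A$. Let $\zeta$ be the conditional mean of $\psi_{2r}(z)$.

W.o.p.\ the values of $\psi$ at $*$-neighbors differ by at most $\delta_0$. If this holds and the cluster has diameter at least $r/4$, then $\psi\ge\delta_0$ on $\bar A$. Moreover, a walk started in $Q(z,2r)$ then hits $\bar A$ before leaving $Q(z,4r)$ with probability at least $c$. Thus $\zeta\ge c\delta_0$. But Jensen's inequality and \eqref{var} give $Ee^{c\zeta^2}\le C$, so this has probability at most $Ce^{-c\delta_0^2}$.
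\end{proof}

\subsection{Local times at nearby sites}
The following estimate is of a known type; compare \cite{Cr}.

\begin{lem}\label{near}
W.o.p., $|X(x)-X(y)|\le\delta_0$ whenever $|x-y|_\infty\le4\ell^{10}$.
\end{lem}
\begin{proof}
For such $x\ne y$, the probability of reaching $y$ from $x$ before returning to $x$ is at least $c/\mu$, and it is symmetric in $x,y$. The numbers $\zeta_1,\zeta_2,\dots$ of visits to $y$ between successive visits to $x$ are therefore i.i.d., with mean one and $E\zeta_i^p\le p!(C\mu)^{p-1}$. The number $\zeta_0$ of earlier visits to $y$ is w.o.p.\ at most $\ell\mu^2$. By Bernstein's inequality, w.o.p.
\[
\zeta_0+\dots+\zeta_k\le(\sqrt k+C\mu\sqrt\ell)^2\qquad\text{for all }k\le t .
\]
Take $k=K(t,x)$, and then exchange $x$ and $y$.
\end{proof}

\subsection{Decomposition of Brownian motion by scales}
Let $\T=\R^2/\Z^2$, and let $p_v$ be the heat kernel on $\T$ with variance $v$ in each coordinate. We will use
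\[
p_v\le2p_{2v},\qquad |\nabla p_v|\le Cv^{-1/2}p_{2v},\qquad \sup p_v\le C(1+1/v).
\]
Fix a smooth $k\ge0$ supported in $[0,c_0]$ with $\int k^2=1$. Put $k_w(u):=w^{-1/2}k(u/w)$ and $\kappa(s):=\int k(u)k(u+s)\,du$. Then $0\le\kappa\le1$, $\kappa$ vanishes outside $[-c_0,c_0]$, and $1-\kappa(s)\le Cs^2$. After dilating $k$, we may assume that $\int_0^\infty(1-\kappa(s))s^{-2}ds=1/2$. Then
\[
\sigma_v^2(s):=2\int_v^\infty(1-\kappa(s/w))\,dw
\quad\text{satisfies}\quad \sigma_0^2(s)=|s|,\quad\sigma_v^2(s)\le Cs^2/v .
\]

Let $W$ and $W'$ be $\R^2$-valued white noises on $\R\times(0,\infty)$ and $\T\times(0,\infty)$, and let $\Theta$ be uniform on $[0,1)^2$, all independent. For $0\le v\le\mu$ define
\[
\gamma^v_s:=\Theta+\int_\mu^\infty\!\!\int_\R(k_w(s-u)-k_w(-u))\,W(du,dw)+\int_v^\mu\!\!\int_\R k_w(s-u)\,W(du,dw).
\]
Each coordinate of $\gamma^v_{s'}-\gamma^v_s$ has variance $\sigma_v^2(s'-s)$. Hence $B:=\gamma^0$, projected to $\T$, is a Brownian motion with a uniform starting point.

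Let $\F_v$ be generated by $\Theta$ and by $W,W'$ on $\{w>v\}$. This is a filtration as $v$ \emph{decreases}, and all martingales below run in this direction. The path $\gamma^v$ is $\F_v$-measurable. The remainder $B_s-\gamma_s^v$ is independent of $\F_v$ and has variance $v$ in each coordinate. Put $T:=t/(2N^2)\le\ell^3$ and
\[
m_v(x):=\int_0^Tp_v(\gamma^v_s-x)\,ds,\qquad h_v(x):=2\sqrt{m_v(x)} .
\]
Thus $m_v$ is the density of the conditional expectation, given $\F_v$, of the occupation measure of $B$ up to time $T$.

Let $\Lambda:=\ell^{20}$ and $v_j:=\Lambda^{-j}$. Let $j_0$ be the first index with $v_{j_0}<N^{-2}$, and put $\mathcal V:=(v_{j_0},1]$. To each $v\in\mathcal V$ we attach a coarser scale:
\[
V=V(v):=\begin{cases}v_{j-1}&\text{if }v_{j+1}<v\le v_j,\ j\ge1,\\ \mu&\text{if }v_1<v\le1 .\end{cases}
\]
Always $V/v\le\Lambda^2$, and $V/v\ge\Lambda$ when $v\le v_1$. Define the $\F_V$-measurable event
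\[
\G_V:=\Big\{\sup_\T m_V\le\ell^5,\ \sup_{0\le s\le T}|\partial_s\gamma_s^V|\le\ell V^{-1/2}\Big\}.
\]

\begin{lem}\label{good}
The events $\G_V$ hold w.o.p. On $\G_V$, with $V=V(v)$,
\begin{equation}\label{lip}
|m_V(y)-m_V(x)|\le1+v^{-1/2}|y-x|\qquad(x,y\in\T).
\end{equation}
Moreover, $|m_\mu-T|\le1/2$.
\end{lem}
\begin{proof}
By the Markov property, the $p$-th moment of $O:=\int_0^Tp_V(B_s-x)\,ds$ is at most $p!(C\ell^3)^p$. Since $m_V(x)\le2E[O\mid\F_V]$, we get $P(m_V(x)>\ell^5/2)\le2e^{-c\ell^2}$. The function $m_V$ is always $N^C$-Lipschitz, so a union bound over a fine grid controls its supremum.

The process $s\mapsto V^{1/2}(\partial\gamma^V)_{Vs}$ is smooth, stationary and Gaussian, and its law does not depend on $V$. This gives the second bound in $\G_V$.

If $V\le1$, then on $\G_V$ we have $|\nabla m_V|\le CV^{-1/2}\,p_V*m_V\le C\ell^{-5}v^{-1/2}$. Finally, $|p_\mu-1|\le Ce^{-2\pi^2\mu}$ gives the last assertion, and with it \eqref{lip} for $V=\mu$.
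\end{proof}

\begin{lem}\label{conc}
Let $v\in\mathcal V$, $V=V(v)$, $x\in\T$ and $M:=m_V(x)+\delta_0^2$. Let $(G_s)$ be a process with values in a separable Hilbert space. Suppose that $G_s$ is determined by $\F_V$ and by $W$ on $[s-2c_0V,s+c_0V]\times(0,V]$, and that
\[
\|G_s\|\le p_v(B_s-x)+p_{2v}(\gamma^v_s-x).
\]
Then $G:=\int_0^TG_s\,ds$ satisfies, on $\G_V$ and for $0\le y\le M$,
\[
P\big(\|G-E[G\mid\F_V]\|\ge y\,\big|\,\F_V\big)\le4\exp\Big(-\frac{cy^2}{\mu M}\Big).
\]
\end{lem}
\begin{proof}
We work conditionally on $\F_V$. Cut $[0,T]$ into intervals $I_1,I_2,\dots$ of length $3c_0V$, the last possibly shorter. The integrals $\int_{I_i}G_s\,ds$ with even $i$ are independent, and so are those with odd $i$. The norm of the $i$-th one is at most $O_i+E[O_i\mid\F_v]$, where $O_i:=\int_{I_i}p_v(B_s-x)\,ds$.

The noise on $(-\infty,s]\times(0,V]$ determines $B$ up to time $s$. Given this noise, $B_{s'}$ for $s'>s$ is Gaussian with variance at least $\min\{(s'-s)/c_0,V\}$ in each coordinate. Therefore the conditional mean of $\int_s^{s+3c_0V}p_v(B_{s'}-x)\,ds'$ is at most $C(1+V+\log(V/v))\le C\mu$. Expanding $O_i^p$ over ordered times gives
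\[
EO_i^p\le p!(C\mu)^{p-1}EO_i .
\]
Also $\sum_iEO_i=(p_v*m_V)(x)\le M$ by \eqref{lip}. By Jensen's inequality, the centered block integrals $\zeta_i$ thus satisfy $\sum_iE\|\zeta_i\|^p\le p!(C\mu)^{p-1}M$ for $p\ge2$.

We now use Bernstein's inequality in Hilbert space \cite[Theorem 3.3]{Pi}. It states that independent centered vectors with $\sum E\|\zeta_i\|^p\le\frac12p!\,\sigma^2b^{p-2}$ for all $p\ge2$ satisfy $P(\|\sum\zeta_i\|\ge y)\le2\exp(-y^2/(2\sigma^2+2by))$. Apply it separately to the even and to the odd blocks.
\end{proof}

\section{Key proposition for the proof of Theorem \ref{T1}}\label{S4}

We first define the Gaussian field. Let
\[
\lambda_v(\xi):=\int_\R\kappa(s/v)\,e^{-|\xi|^2\sigma_v^2(s)/2}\,ds=v\,\lambda_1(\sqrt v\,\xi).
\]
The function $\lambda_1$ satisfies $c/(1+|\xi|)\le\lambda_1(\xi)\le C$, and each of its derivatives is bounded. A function of $\xi\in2\pi\Z^2$ acts as a Fourier multiplier on $L^2(\T;\R^2)$, whose norm we write $\|\cdot\|$. For $x\in\T$ put
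\[
g=g_{v,x}:=\nabla p_v(\cdot-x),\qquad q=q_{v,x}:=\lambda_v^{1/2}g .
\]
Then $q$ is the periodization of $v^{-1}q_*((\cdot-x)/\sqrt v)$ for a fixed Schwartz function $q_*$. Hence
\begin{equation}\label{qn}
\big\|(1+v^{-1/2}|\cdot-x|)\,q\big\|\le Cv^{-1/2}\qquad(v\le1).
\end{equation}
For an $\R^2$-valued white noise $Z$ on $\T\times(0,\infty)$, set
\[
\Phi_v(x):=\int_v^\infty\langle q_{w,x},Z(dw)\rangle .
\]

\begin{prop}\label{key}
There is an $(\F_v)$-adapted white noise $Z$, whose restriction to $\{w\le v\}$ is independent of $\F_v$, with the following property. For each $x\in\T$, w.o.p.,
\[
\big|(h_v(x)-h_{v'}(x))-(\Phi_v(x)-\Phi_{v'}(x))\big|\le\delta_0
\]
for all $v_{j_0}<v\le v'\le v_1$ such that $h_w(x)\ge4\delta_0$ for every $w\in[v,v']$.
\end{prop}

The proof rests on a law of large numbers for the bracket of $m_v$. Let $v_{j_0}<v\le v_1$. For $f\in L^2(\R;\R^2)$, define a vector measure on $\T$ by
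\[
\J_vf:=\int_0^T\Big(\int_\R k_v(s-u)f(u)\,du\Big)\,\mathrm{Dirac}(\gamma^v_s)\,ds .
\]
Its adjoint is $\J_v^*g(u)=\int_0^Tk_v(s-u)g(\gamma^v_s)\,ds$. It\^o's formula and the heat equation give
\begin{equation}\label{dm}
dm_v(x)=\langle\J_v^*g,W(dv)\rangle,\qquad\text{where always }\|\J_v^*g\|_{L^2(\R)}\le N^C .
\end{equation}

Let $\chi(\xi):=1$ for $|\xi|\le\mu$ and $\chi(\xi):=e^{-|\xi|^2/4}$ otherwise. Put
\[
\chi_v(\xi):=\chi(\sqrt v\,\xi),\qquad\omega_v:=\lambda_v^{-1/2}\chi_v,\qquad q':=\omega_v^{-1}g=\chi_v^{-1}q .
\]
The lower bound on $\lambda_1$ and the Gaussian decay of $\hat g$ yield
\begin{equation}\label{om}
\sum_{\xi\in2\pi\Z^2}\omega_v(\xi)^2(1+\ell^{-1}v|\xi|^2)^2\le\frac{C\mu^3}{v^2},\qquad \|q'-q\|+\|\chi_vq-q\|\le\frac{\ell^{-10}}{\sqrt v}.
\end{equation}
In particular, $\omega_v$ maps finite measures into $L^2$. Define
\[
\Sigma:=\omega_v\J_v\J_v^*g,\qquad D_v:=\sqrt v\,\|\Sigma-m_V(x)q\|+|m_v(x)-m_V(x)| .
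\]

\begin{lem}\label{LLN}
Let $M:=m_V(x)+\delta_0^2$. On $\G_V$, for $0\le y\le M$,
\[
P(D_v\ge y\mid\F_V)\le C\exp\Big(-\frac{cy^2}{\mu^4M}\Big).
\]
\end{lem}

We first derive the proposition from this lemma.

\begin{proof}[Proof of Proposition \ref{key}]
\emph{Step 1: the coupling.} For $v_{j_0}<v\le v_1$ let $\varrho(y):=\max\{\sqrt{m_V(y)},\delta_0\}$. Consider the bounded operator
\[
R:=\varrho^{-1}\omega_v\J_v:\ L^2(\R;\R^2)\to L^2(\T;\R^2),
\]
which is $\F_v$-measurable and does not depend on $x$. Write its polar decomposition as $R=(RR^*)^{1/2}U_v$. Here $U_v$ is a partial isometry, and $U_vU_v^*$ is the projection onto the closure of the range of $R$. The process $U_v$ is measurable and adapted, being the strong limit of $(RR^*+\epsilon)^{-1/2}R$ as $\epsilon\downarrow0$. Set
\[
Z(dv):=U_vW(dv)+(I-U_vU_v^*)W'(dv),
\]
and let $Z=W'$ for $v\notin(v_{j_0},v_1]$. The covariance rate of $Z$ is the identity. By L\'evy's characterization, $Z$ is a white noise with the stated independence property.

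\emph{Step 2: the error at one point.} Fix $x$, write $m=m_v(x)$, and let
\[
\mathcal E:=\{v\in(v_{j_0},v_1]:m_v(x)\ge4\delta_0^2\}.
\]
For $v\in\mathcal E$ put $f:=\varrho q'/\sqrt m$. Then $R^*f=\J_v^*g/\sqrt m$. By \eqref{dm},
\[
\frac{dm}{\sqrt m}-d\Phi_v(x)=\langle R^*f-U_v^*q,W(dv)\rangle-\langle(I-U_vU_v^*)q,W'(dv)\rangle .
\]
Since $R^*f=U_v^*(RR^*)^{1/2}f$, the variance rate of this differential is $e_v:=\|(RR^*)^{1/2}f-q\|^2$. We have $|\sqrt z-1|\le|z-1|$ for all $z\ge0$, so the spectral theorem gives
\begin{equation}\label{polar}
\sqrt{e_v}\le\|RR^*f-f\|+\|f-q\|=\frac{\|\varrho^{-1}(\Sigma-\varrho^2q')\|+\|\varrho q'-\sqrt m\,q\|}{\sqrt m}.
\end{equation}

Suppose that $\G_V$ holds, $v\in\mathcal E$ and $D_v\le M/10$. Then $m_V(x)\ge\delta_0^2$ and $m\ge2M/5$. By \eqref{lip},
\[
|\varrho(y)^2-m_V(x)|\le1+v^{-1/2}|y-x| .
\]
Using \eqref{qn}, \eqref{om} and $\delta_0^2\le\varrho^2\le\ell^5$, we obtain
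\begin{align*}
\|\Sigma-\varrho^2q'\|&\le\|\Sigma-m_V(x)q\|+\|(\varrho^2-m_V(x))q\|+\|\varrho^2(q'-q)\|\le\frac{C(1+D_v)}{\sqrt v},\\
\|\varrho q'-\sqrt m\,q\|&\le\|\varrho(q'-q)\|+\delta_0^{-1}\|(\varrho^2-m)q\|\le\frac{C(1+D_v)}{\delta_0\sqrt v}.
\end{align*}
Hence, in this case,
\begin{equation}\label{ev}
e_v\le\frac{C(1+\zeta_v)}{\delta_0^2\,v},\qquad\text{where }\ \zeta_v:=1_{\G_V}\frac{\min\{D_v,M\}^2}{M}.
\end{equation}

\emph{Step 3: summing over scales.} By Lemma \ref{LLN}, $E[\exp(c\zeta_v/\mu^4)\mid\F_V]\le2$ for a small $c$. For $1\le j<j_0$, let $\bar\zeta_j$ be the average of $\zeta_v$ over $(v_{j+1},v_j]$ with respect to $dv/v$. It is $\F_{v_{j+1}}$-measurable, and by Jensen's inequality
\[
E[\exp(c\bar\zeta_j/\mu^4)\mid\F_{v_{j-1}}]\le2 .
\]
Successive conditioning shows that $E\exp(c\mu^{-4}\sum\bar\zeta_j)\le2^{j_0}\le2^\ell$ when the sum is over even $j$, and likewise over odd $j$. Thus w.o.p.\ $\sum_j\bar\zeta_j\le\ell\mu^5$, and
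\[
\int_{v_{j_0}}^{v_1}(1+\zeta_v)\frac{dv}v\le C\ell\mu^6=C\delta_0^2 .
\]

It remains to treat the scales at which $\G_V$ holds and $D_v>M/10$. By Lemma \ref{LLN}, their expected Lebesgue measure is at most $Ce^{-c\ell\mu^2}$. On $\mathcal E$ we always have $e_v\le2\|\J_v^*g\|^2/m+2\|q\|^2\le N^C$. By Markov's inequality, w.o.p.\ these scales contribute at most $1$ to $\int_{\mathcal E}e_v\,dv$. Together with \eqref{ev} and Lemma \ref{good}, this proves
\begin{equation}\label{tot}
\int_{\mathcal E}e_v\,dv\le C\qquad\text{w.o.p.}
\end{equation}

\emph{Step 4: conclusion.} On $\mathcal E$, It\^o's formula gives
\[
dh_v(x)-d\Phi_v(x)=\Big(\frac{dm}{\sqrt m}-d\Phi_v(x)\Big)-\frac{d\langle m\rangle}{4m^{3/2}} .
\]
Integrate the first term against $1_{\mathcal E}$. By \eqref{tot} and the exponential martingale inequality, the resulting martingale w.o.p.\ stays in $[-\delta_0/4,\delta_0/4]$. For the second term, $d\langle m\rangle/m\le2(e_v+\|q\|^2)\,|dv|$ on $\mathcal E$. By \eqref{qn} and \eqref{tot}, its integral over $\mathcal E$ is w.o.p.\ at most $C\ell/\delta_0\le\delta_0/2$. The claim follows for every interval $[v,v']\subset\mathcal E$.
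\end{proof}

\begin{proof}[Proof of Lemma \ref{LLN}]
Since $E[m_v(x)\mid\F_V]=m_V(x)$, Lemma \ref{conc} handles the second term of $D_v$. For the first term, write $\gamma=\gamma^v$. We have $\hat\Sigma(\xi)=\omega_v(\xi)\mathcal I(\xi)$, where
\[
\mathcal I(\xi):=\int_0^T\!\!\int_0^T\kappa\Big(\frac{s'-s}v\Big)e^{-i\xi\cdot\gamma_{s'}}g(\gamma_s)\,ds'\,ds .
\]
Thus $\sqrt v\,\Sigma=\int_0^TG_s\,ds$, where $G_s$ depends on $\gamma$ only through $[s-c_0v,s+c_0v]$. By \eqref{om},
\[
\|G_s\|\le C\mu^{3/2}\sqrt v\,|g(\gamma_s)|\le C\mu^{3/2}p_{2v}(\gamma_s-x).
\]
Lemma \ref{conc}, applied to $G_s/(C\mu^{3/2})$, gives the required tail bound for $\sqrt v\,\|\Sigma-E[\Sigma\mid\F_V]\|$. It therefore suffices to prove that, on $\G_V$,
\[
\sqrt v\,\|E[\Sigma\mid\F_V]-m_V(x)q\|\le C\mu^{3/2}.
\]
Because $\omega_v\lambda_vg=\chi_vq$, this follows from \eqref{om} and Parseval's identity once we show
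\begin{equation}\label{bias}
\big|E[\mathcal I(\xi)\mid\F_V]-m_V(x)\lambda_v(\xi)\hat g(\xi)\big|\le C\sqrt v\,(1+\ell^{-1}v|\xi|^2).
\end{equation}

Let $|s'-s|\le c_0v$ and $\Xi_s:=\gamma_s-\gamma^V_s$. The Gaussian process $\Xi$ is independent of $\F_V$. In each coordinate, $\Xi_s$ has variance $V-v$, the increment $\Xi_{s'}-\Xi_s$ has variance $\sigma^2:=(\sigma_v^2-\sigma_V^2)(s'-s)\le Cv$, and their covariance is $-\sigma^2/2$. Hence, given $\F_V$ and $\Xi_s$, the increment $\gamma_{s'}-\gamma_s$ is Gaussian with variance $\sigma_v^2(s'-s)+O(v^2/V)$ and mean
\[
\gamma^V_{s'}-\gamma^V_s-\frac{\sigma^2}{2(V-v)}\,\Xi_s .
\]
The event $|\Xi_s|>\ell\sqrt V$ has probability at most $e^{-\ell^2/2}$, so it contributes less than $\sqrt v$ to \eqref{bias}. Off this event the mean is at most $C\ell vV^{-1/2}$ on $\G_V$. Since $V\ge\Lambda v$, we get
\[
E\big[e^{-i\xi\cdot(\gamma_{s'}-\gamma_s)}\,\big|\,\F_V,\Xi_s\big]=e^{-|\xi|^2\sigma_v^2(s'-s)/2}+O\big(\ell^{-9}(1+v|\xi|^2)\big).
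\]
Now $\int\kappa(s/v)\,ds\le Cv$ and $\int_0^TE[\,|g(\gamma_s)|\mid\F_V]\,ds\le C\ell^5v^{-1/2}$. So the error term contributes at most $C\ell^{-4}\sqrt v\,(1+v|\xi|^2)$.

In the main term, extend the $s'$-integral to $\R$. This affects only $s$ within $c_0v$ of $0$ or $T$, and it costs at most $Cv^2\sup|g|\le C\sqrt v$. What is left is
\[
\lambda_v(\xi)\int_\T e^{-i\xi\cdot z}g(z)\,\tilde m(z)\,dz,\qquad\tilde m(z):=\int_0^Tp_{V-v}(z-\gamma^V_s)\,ds .
\]
As in Lemma \ref{good}, $|\nabla\tilde m|\le C\ell^{-5}v^{-1/2}$. Also $m_V=p_v*\tilde m$. Hence $|\tilde m(z)-m_V(x)|\le1+v^{-1/2}|z-x|$, and replacing $\tilde m(z)$ by $m_V(x)$ costs at most $C\sqrt v$. This proves \eqref{bias}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

We identify $x\in\Z_N^2$ with $x/N\in\T$, and put $v(r):=((r+1)/N)^2$. The following lemma carries Proposition \ref{key} to the lattice.

\begin{lem}\label{lat}
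One can construct $S$ from $B$, and $\varphi$ from $Z$, using independent additional randomness, so that w.o.p.\ the following hold for all $x\in\Z_N^2$ and $r\in\D$.

$(1)$ If $v,v'\in\mathcal V$ and $v\le v'\le\Lambda^2v$, then $|h_v(x)-h_{v'}(x)|+|\Phi_v(x)-\Phi_{v'}(x)|\le C\delta_0$. Also $|h_1(x)-a|+|\Phi_1(x)|\le C\delta_0$.

$(2)$ $|X_r(y)-h_{v(r)}(x)|\le C\delta_0$ for all $y\in Q(x,r)$.

$(3)$ $|\varphi_r(x)-\Phi_{v(r)}(x)|\le\delta_0$. In fact, this difference is Gaussian with bounded variance.
\end{lem}

\begin{proof}[Proof of Theorem \ref{T1}]
We prove a slightly stronger statement: w.o.p., for all $x$ and all $r\le r'$ in $\D$,
\begin{equation}\label{main}
\big|(X_r(x)-X_{r'}(x))-(\varphi_r(x)-\varphi_{r'}(x))\big|\le C\delta_0,
\end{equation}
provided that, with minima over $s\in\D\cap[r,r']$,
\begin{equation}\label{alt}
\min_sX_s(x)\ge\delta/2\qquad\text{or}\qquad\min_s\big(X_{r'}(x)+\varphi_s(x)-\varphi_{r'}(x)\big)\ge\delta/2 .
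\end{equation}

By Lemma \ref{lat}(1), Proposition \ref{key} extends to all $v\le v'$ in $\mathcal V$, with error $C\delta_0$. By parts (2) and (3), it is enough to show that $h_w(x)>4\delta_0$ for all $w\in[v(r),v(r')]$. Each such $w$ is within a factor $4$ of $v(s)$ for some $s\in\D\cap[r,r']$.

Under the first condition in \eqref{alt}, we get $h_w(x)\ge\delta/2-C\delta_0>4\delta_0$ at once. Under the second, $h_{v(r')}(x)>4\delta_0$. If the claim fails, let $w$ be the largest point of the interval with $h_w(x)=4\delta_0$. Proposition \ref{key} on $[w,v(r')]$ then gives
\[
h_w(x)\ge h_{v(r')}(x)+\Phi_w(x)-\Phi_{v(r')}(x)-C\delta_0\ge\delta/2-C\delta_0,
\]
a contradiction. This proves \eqref{main}, and hence part (2) of the theorem.

For part (1), take $r'=\max\D$. Lemma \ref{lat} gives $X_{r'}(x)=a+O(\delta_0)$ and $\varphi_{r'}(x)=O(\delta_0)$. So the second condition in \eqref{alt} holds, and \eqref{main} yields the result.
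\end{proof}

\begin{proof}[Proof of Lemma \ref{lat}]
(1) Apply Lemma \ref{conc} with $y$ of order $\delta_0\sqrt M$. For fixed $v$ and $x$, it shows that w.o.p.\ $|m_v(x)-m_V(x)|\le\delta_0\sqrt M$. Therefore
\begin{equation}\label{hV}
|h_v(x)-h_{V(v)}(x)|\le C\delta_0 .
\end{equation}
The bracket of $m_v(x)$ grows at rate at most $N^C$ by \eqref{dm}. A union bound over a polynomially fine grid thus makes \eqref{hV} uniform in $v\in\mathcal V$. Since $V(v_j)=v_{j-1}$ for $j\ge1$, a bounded number of applications of \eqref{hV} gives the bound on $h_v-h_{v'}$. The bound on $h_1$ follows from $|m_\mu-T|\le1/2$ and $2\sqrt T=a$. The bounds on $\Phi$ hold because $\Phi_v(x)$ is a Gaussian martingale with variance rate at most $C/v$, and $\Phi_1(x)$ has bounded variance.

(2) Let $F\subset\T$ be a square or a disc centered at $x$, with radius between $\sqrt v/4$ and $2\sqrt v$. Put $\nu(F):=|F|^{-1}\int_0^T1_F(B_s)\,ds$. We have $1_F/|F|\le Cp_v(\cdot-x)$, and $E[\nu(F)\mid\F_V]=m_V(x)+O(1)$ by \eqref{lip}. Lemma \ref{conc} and \eqref{hV} therefore give
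\begin{equation}\label{occ}
\big|2\sqrt{\nu(F)}-h_v(x)\big|\le C\delta_0\qquad\text{w.o.p.}
\end{equation}

Let $S_0:=\lfloor NB_0\rfloor$. Apply the Koml\'os--Major--Tusn\'ady theorem \cite{KMT} to the two diagonal coordinates of the walk, which are independent. It yields a walk $S$ such that w.o.p.
\[
|S_i-NB_s|_\infty\le\ell^2\qquad\text{for }1\le i\le t,\quad i-1\le2N^2s\le i .
\]
Let $r_0$ be the least element of $\D$ with $r_0\ge\ell^{10}$. For $r\ge r_0$, let $F_\pm$ be the squares of radii $(r\pm2\ell^2)/N$ centered at $x$. Then
\[
(2-C\ell^{-8})\,\nu(F_-)\le K(t,\cdot)_r(x)\le(2+C\ell^{-8})\,\nu(F_+).
\]
Since $\nu(F_\pm)\le C\ell^5$ w.o.p., \eqref{occ} gives $|X_r(x)-h_{v(r)}(x)|\le C\delta_0$. For $r<r_0$ the same bound follows from the case $r=r_0$, Lemma \ref{near} and part (1), because $v(r_0)\le\Lambda^2v(0)$. Finally, \eqref{hV} and \eqref{lip} show that $h_{v(r)}$ varies by at most $C\delta_0$ on $Q(x,r)$.

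(3) The field $\Phi_v$ is stationary and Gaussian, and its zero mode vanishes. Since $\partial_w(w+\sigma_w^2(s)/2)=\kappa(s/w)$, its Fourier coefficients at $\xi\ne0$ have variances
\[
\Gamma_v(\xi)=\int_v^\infty|\xi|^2e^{-w|\xi|^2}\lambda_w(\xi)\,dw=\int_\R e^{-|\xi|^2(v+\sigma_v^2(s)/2)}\,ds .
\]
In particular $\Gamma_0(\xi)=4/|\xi|^2$. As $\lambda_w\le Cw$, we also have
\[
\Gamma_0(\xi)-\Gamma_v(\xi)\le Cv^2|\xi|^2,\qquad\Gamma_v(\xi)\le C|\xi|^{-2}e^{-v|\xi|^2/2}.
\]
Let $\Delta(\theta):=1-(\cos\theta_1+\cos\theta_2)/2$ and define
\[
\varphi(x):=\sum_{\xi\in2\pi\Z^2,\ 0<|\xi|_\infty<\pi N}\frac{|\xi|}{2N\sqrt{\Delta(\xi/N)}}\,\hat\Phi_0(\xi)\,e^{i\xi\cdot x/N}.
\]
If $N$ is even, add the $O(N)$ missing modes with independent coefficients. Their total variance is $O(1/N)$. Then $\varphi$ is the zero-average DGFF.

The fraction in the sum is $1+O(|\xi|^2/N^2)$. Let $v=v(r)$. Averaging over $Q(x,r)$ multiplies the mode $\xi$ by a number that is both $1+O(v|\xi|^2)$ and $O(1/(\sqrt v\,|\xi|))$. Hence the mode $\xi$ of $\varphi_r-\Phi_v$ has variance at most $Cv^2|\xi|^2$ if $v|\xi|^2\le1$, and at most $C/(v|\xi|^4)$ otherwise. The sum of these bounds over $\xi$ is bounded.
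\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S6}

\subsection{Proof of the lower bound}
If $Y_{a-\delta}(x)>0$, then $a+\varphi_s(x)>\delta$ for all $s\in\D$. Theorem \ref{T1}(1) gives $X(x)\ge a-\delta+\varphi(x)=Y_{a-\delta}(x)$. At the other sites there is nothing to prove. \qed

\subsection{Proof of the upper bound}
We apply \eqref{LZ} to the rate-one walk on $\Z_N^2$, with conductances $1/4$, $\sqrt{2u}=a+\delta/4$ and $\eta=\varphi-\varphi(o)$. Then $\mathcal L_u(x)$ is the time spent at $x$.

We first embed $S$ in this walk. Let $t_0:=N^2\ell\mu$. The position at time $t_0$ is uniform up to a total variation error that is $O(N^{-p})$ for every $p$. So w.o.p.\ we may take $S$ to consist of the next $t$ jumps. These jumps and their holding times are w.o.p.\ completed by time $t+2t_0$.

The total duration $\tau$ of the walk has mean $N^2u$. It equals $u$ plus the sum of a Poisson$(u)$ number of independent excursion lengths. These lengths have mean at most $N^2$, and expected hitting times are at most $CN^2\ell$. So their second moment is at most $CN^4\ell$. Moreover $N^2u-t-2t_0\ge cN^2\delta\sqrt u$. The lower tail bound for nonnegative compound Poisson sums gives
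\[
P(\tau\le t+2t_0)\le e^{-c\delta^2/\ell}=e^{-c\mu^8}.
\]
Similarly $P(|\varphi(o)|>\delta/4)\le2e^{-c\mu^8}$. We discard these two events.

The holding times at a given site are independent exponentials of mean one. Bernstein's inequality and a union bound over the number of visits show that w.o.p.
\begin{equation}\label{hold}
X(x)\le\sqrt{2\mathcal L_u(x)}+\delta_0\qquad\text{for all }x .
\end{equation}
Let $\mathcal R$ be the range of the continuous-time walk. It is connected. Since $\tau>t_0$, w.o.p.\ it lies in no box of radius $N/10$. By \eqref{LZ}, $\varphi>-a-\delta/2$ on $\mathcal R$.

Let $x\in\mathcal R$ and $r\in\D\setminus\{0\}$. Then $\mathcal R\cap Q(x,r)$ contains a connected set of diameter at least $r$. Lemma \ref{cross} gives $\varphi_r(x)>-a-\delta$. Therefore $Y_{a+\delta}(x)=a+\delta+\varphi(x)$, which is at least $X(x)$ by \eqref{LZ} and \eqref{hold}. Outside $\mathcal R$ we have $X=0$. \qed

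\subsection{Proof of optimality}
Fix a small $\varepsilon>0$ and let $t:=\lceil\varepsilon^2N^2\ell/2\rceil$, so that $a\ge\varepsilon\sqrt\ell$. After hitting $x$, the walk makes on average at least $c\ell$ visits to $x$ in the next $N^2$ steps. By stationarity,
\[
P(X(x)>0)\le\frac{C(t+N^2)}{N^2\ell}\le C\varepsilon^2
\]
for large $N$.

On the other hand, $(\Phi_v(x))_{v\ge v(0)}$ is a deterministic time change of Brownian motion, with total variance at most $C\ell$. By Lemma \ref{lat}(3) and $|\D|\le C\ell$, we have $\max_{r\in\D}|\varphi_r(x)-\Phi_{v(r)}(x)|\le\mu$ with probability $1-o(1)$. The reflection principle then gives
\[
P\big(Y_{a-\varepsilon\sqrt\ell/2}(x)>0\big)\ge c\varepsilon .
\]
Choose $\varepsilon$ so that $c\varepsilon-C\varepsilon^2>0$, and let $c_1$ be the minimum of this number and $\varepsilon/2$. As $Y_b$ increases with $b$, part (3) follows. \qed

\section{Proofs of Theorems \ref{T3} and \ref{T4}}\label{S7}

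Both theorems follow from the next proposition. Write $X^*(x):=\sqrt{2K(\tau_n,x)}$.

\begin{prop}\label{plane}
$(1)$ There is a coupling with $\psi^n$ such that, with probability tending to one, every $x\in D(0,n)$ with $X^*(x)>0$ lies in $\mathcal A_n$ and satisfies $X^*(x)\le\psi^n(x)+2\delta$.

$(2)$ Let $0<\varepsilon<1$, and let $n'$ be the largest power of two not exceeding $n^{1-\varepsilon}$. There are a coupling with $\psi^{n'}$ and a random $z\in\Z^2$ such that, with probability tending to one, $z+\mathcal A_{n'}\subset D(0,n)$ and
\[
X^*(z+y)\ge\psi^{n'}(y)+(\varepsilon-o(1))\,\mm_n\qquad\text{for all }y\in\mathcal A_{n'} .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{T3}]
The second inclusion follows from (1), since $\delta=o(\mm_n)$. The first follows from (2), since $\sqrt\alpha(1-\varepsilon)+\varepsilon>\sqrt\alpha$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{T4}]
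Let $1-\sqrt\alpha<\beta<1$ and $r=\lfloor n^\beta\rfloor$. By \eqref{var} and a union bound, with probability tending to one $\psi^n_r\le(1-\beta+o(1))\mm_n$ on $r\Z^2\cap Q(0,n)$. Lemma \ref{GM} and \eqref{var} extend this bound to all of $Q(0,n)$.

Suppose that $x$ belongs to a component of $\Psi_n(\alpha)$ of diameter greater than $2r$. This component contains a connected subset of $Q(x,r)$ of diameter at least $r$. By Proposition \ref{plane}(1) and Lemma \ref{cross}, $\psi^n_r(x)\ge\sqrt\alpha\,\mm_n-3\delta$, a contradiction. So all diameters are at most $2n^\beta$, and all cardinalities are at most $Cn^{2\beta}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T4}]
For any $\varepsilon\in(\sqrt\alpha,1)$, Proposition \ref{plane}(2) gives $z+\mathcal A_{n'}\subset\Psi_n(\alpha)$. It is therefore enough to prove the following: for $n$ a power of two, with probability tending to one, $\mathcal A_n$ contains a connected set of at least $cn^2$ points.

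Write $\psi=\psi^n$, $r=n/8$ and $\mathcal O=\{\psi\ge-2\delta\}$. Call $y\in Q(0,r/2)$ \emph{good} if $\psi_s(y)\ge-\delta$ for all $s\in\D(n/2)$. A given point fails to be good with probability at most $C\ell e^{-c\mu^8}$. So with probability tending to one, at least half of the points are good.

We claim that each good $y$ is joined in $\mathcal O$ to the boundary of $Q(y,2r)$. Otherwise $y$ is surrounded by a $*$-circuit in $Q(y,2r)\setminus\mathcal O$. Let $s$ be the least power of two for which $Q(y,s)$ contains this circuit. The circuit has diameter at least $s/2$, and $\psi<-2\delta$ on it, while $\psi_s(y)\ge-\delta$. This contradicts Lemma \ref{cross}.

Likewise, since $\psi_r(0)\ge-\delta$ w.o.p., no $*$-path outside $\mathcal O$ crosses the annulus $Q(0,r)\setminus Q(0,r/2)$. So $\mathcal O$ contains a circuit in this annulus, and every path just constructed meets it. The union of the paths and the circuit is a connected set $A\subset\mathcal O\cap Q(0,3r)$. It contains all good points and has diameter at least $2r$.

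Let $y\in A$. For $1\le s\le r$, the set $A\cap Q(y,s)$ contains a connected set of diameter at least $s$. Hence $\psi_s(y)\ge-3\delta$ by Lemma \ref{cross}. For $s=2r$ and $s=4r$ the same bound holds by \eqref{var}, and for $s=0$ it holds because $y\in\mathcal O$. Thus $A\subset\mathcal A_n$.
\end{proof}

Finally, we prove the proposition.

\begin{proof}[Proof of Proposition \ref{plane}]
(1) Identify all sites outside $Q(0,4n)$ with one vertex $o$, and apply \eqref{LZ} with conductances $1/4$ and $\sqrt{2u}=\delta$. Then $\eta=\psi^n$. The number of excursions from $o$ that hit the origin is Poisson with mean $u/\operatorname{Var}\psi^n(0)\to\infty$.

From its first visit to the origin until it next hits $o$, the walk is a simple random walk, and we take it to be $S$. By \eqref{LZ}, $\psi^n>-\delta$ on this path, which is connected and reaches the boundary of $Q(0,4n)$. Lemma \ref{cross} gives $\psi^n_r(x)\ge-2\delta$ for every $x\in Q(0,n)$ on the path and every $r\in\D(n/2)$. Hence $x\in\mathcal A_n$. The bound on $X^*(x)$ follows from \eqref{LZ} and the argument for \eqref{hold}.

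(2) Use the coupling of Sections \ref{S4} and \ref{S5} with $N=4n$ and $t=\lfloor n^2/\mu\rfloor$. Let $v':=v(n')$, and let $z$ maximize $h_{v'}$ over $\Z_N^2$. Then $z$ is $\F_{v'}$-measurable.

We use the following result of \cite{DPRZ1}. For planar Brownian motion stopped on leaving the unit disc, the largest occupation time of a disc of radius $b$ is $(2+o(1))\,b^2(\log b)^2$ a.s.\ as $b\to0$. Here $T\asymp1/\mu$. So with probability tending to one, $B$ leaves the disc of radius $1/\mu$ around $B_0$ before time $T$. By scaling, some disc $F$ of radius $\sqrt{v'}$ then satisfies
\[
\nu(F)\ge(2/\pi-o(1))\,(\varepsilon\log n)^2 .
\]
We may center $F$ at a lattice point after increasing its radius by $1/N$. Now \eqref{occ} and Lemma \ref{lat}(2) give
\begin{equation}\label{start}
X_{n'}(z+y)\ge h_{v'}(z)-C\delta_0\ge(\varepsilon-o(1))\,\mm_n\qquad(y\in Q(0,n')).
\end{equation}

Let $Z'$ agree with $Z$ on $\{w>v'\}$ and with the translate of $Z$ by $-z$ on $\{w\le v'\}$. By the independence in Proposition \ref{key}, $Z'$ is again a white noise. Let $\Phi'$ and $\varphi'$ be the fields built from it. For $v\le v'$,
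\[
\Phi'_v(y)-\Phi'_{v'}(y)=\Phi_v(z+y)-\Phi_{v'}(z+y).
\]
Let $\psi^{n'}$ be the field obtained from $\varphi'$ on $Q(0,4n')$ by subtracting the harmonic extension. By Lemma \ref{lat}(3), Lemma \ref{GM} and \eqref{var}, w.o.p.
\[
\varphi_s(z+y)-\varphi_{n'}(z+y)=\varphi'_s(y)-\varphi'_{n'}(y)+O(\delta_0)=\psi^{n'}_s(y)+O(\delta_0)
\]
for all $y\in Q(0,n')$ and $s\in\D(n')$.

If $y\in\mathcal A_{n'}$, this estimate and \eqref{start} imply the second condition in \eqref{alt} at $x=z+y$, with $r=0$ and $r'=n'$. Then \eqref{main} yields
\[
X(z+y)\ge\psi^{n'}(y)+(\varepsilon-o(1))\,\mm_n>0 .
\]
With probability tending to one, the lift of $S-S_0$ to $\Z^2$ stays in $D(0,n)$ up to time $t$. On this event its local times at time $t$ coincide with those on the torus, and they are at most $K(\tau_n,\cdot)$. Since $2n+2n'<N$, the visited set $z-S_0+\mathcal A_{n'}$ lifts to a translate of $\mathcal A_{n'}$ inside $D(0,n)$. This proves (2).
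\end{proof}

\end{document}
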